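\documentclass[11pt,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\I}{\mathbf 1}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\sK}{\mathcal K}
\newcommand{\sR}{\mathcal R}
\newcommand{\sF}{\mathcal F}
\newcommand{\sH}{\mathcal H}
\newcommand{\Var}{\operatorname{Var}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Non-reversible stable-like walks in time-dependent environments]{Homogenization of non-reversible stable-like random walks in time-dependent environments with long memory}
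\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a quenched invariance principle and a rate of homogenization for random walks on $\Z^d$ that jump from $x$ to $y$ at rate $w_{t,x,y}|x-y|^{-d-\alpha}$, $\alpha\in(0,2)$, when $w_{t,x,y}$ and $w_{t,y,x}$ are unrelated. The coefficients are bounded, may vanish, and are independent over the starting sites. The disorder need not be small, balanced or divergence free. In time we ask only that the past and the future at one site are not perfectly correlated. The results then hold whenever $d>\alpha$, and so for every $\alpha$ in the plane. They cover non-integrable time correlations and certain arbitrarily small perturbations of frozen environments. When $d>2\alpha$ the time dependence may be arbitrary. The proof treats the walk as an algorithm that reads few sites, and uses noise sensitivity in place of energy estimates.
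\end{abstract}
\maketitle

\section{Introduction and main results}\label{s1}

This paper concerns the large scale behavior of the random walk $X$ on $\Z^d$ generated by
\begin{equation}\label{e1.1}
\LL_t^\w f(x):=\sum_{z\in\Z^d\setminus\{0\}}\big(f(x+z)-f(x)\big)\,w_{t,x,x+z}(\w)\,J(z),\qquad J(z):=|z|^{-d-\alpha},
\end{equation}
where $\alpha\in(0,2)$ and the coefficients are random variables on $(\Omega,\Pp)$. Chen, Chen, Kumagai and Wang \cite{CCKW4} obtained quantitative homogenization for \eqref{e1.1} when $d>\alpha$ and $w_{t,x,y}=w_{t,y,x}$. We remove this symmetry. The walk then has no Dirichlet form and no known invariant measure. For $\alpha>1$ it feels the random drift $\sum_z zw_{t,x,x+z}J(z)$, which the scaling $k^{-1}X_{k^\alpha t}$ multiplies by the diverging factor $k^{\alpha-1}$.

Write $\w_x(t):=(w_{t,x,x+z})_{z\in\Z^d}$. The entry $z=0$ does not affect the walk and may serve as a label. Fix $\ell\ge1$, and for $T\ge1$ let
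\[
\rho(T):=\sup_{s\ge0}\,\sup_{\xi,\xi'}\operatorname{Corr}(\xi,\xi').
\]
Here $\xi$ and $\xi'$ are square integrable functions of $\{\w_0(t):(s-T)\vee0\le t<s\}$ and of $\{\w_0(t):s+\ell\le t<s+\ell+T\}$, respectively. The gap $\ell$ stays fixed, so $\rho(T)$ is non-decreasing and does not measure a decay of correlations.

\medskip
\noindent{\bf Assumption (A).} {\it There are constants $\Lambda,R_0\ge1$ such that the following hold.
\begin{itemize}
\item[(i)] The processes $\w_x$, $x\in\Z^d$, are independent and identically distributed. Their coordinates are right continuous in $t$ and take values in $[0,\Lambda]$.
\item[(ii)] Either {\rm(E1)} $w_{t,0,z}\ge\Lambda^{-1}$ for all $t\ge0$ and $|z|\ge R_0$; or {\rm(E2)} for each $t\ge0$ the variables $\{w_{t,0,z}:|z|\ge R_0\}$ are independent, with means at least $\Lambda^{-1}$.
\item[(iii)] Either {\rm(a)} there are $c_0>0$ and $\gamma\ge0$ such that $d>(1+2\gamma)\alpha$ and $1-\rho(T)\ge c_0T^{-\gamma}$ for all $T\ge1$; or {\rm(b)} $d>2\alpha$.
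\end{itemize}}
\medskip

In particular, (iii) holds if $d>\alpha$ and $\sup_T\rho(T)<1$. Stationarity in time is not assumed. Apart from the upper bound, (ii) places no restriction on jumps shorter than $R_0$.

Let $P^\w_{s,x}$ be the law of the walk started from $x$ at time $s$. Let $P_s:=\Pp\otimes P^\w_{s,0}$ be the annealed law, with expectation $E_s$. Define
\[
\bar w_t(z):=E_0\big[w_{t,X_t,X_t+z}\big],\qquad b_k(t):=\int_0^t\sum_{0<|z|\le k}z\,\bar w_u(z)J(z)\,du,\qquad \beta:=\frac{\alpha\wedge(2-\alpha)}2 .
\]
If the law of $\w_0$ is invariant under $z\mapsto-z$, then $b_k=0$. For a Schwartz function $\varphi$ put $\|\varphi\|_*:=\sup_\zeta(1+|\zeta|)^{d+3}|\hat\varphi(\zeta)|$.

\begin{theorem}\label{T1}
Suppose that {\bf Assumption (A)} holds with {\rm(E2)}, that $\Ee w_{t,0,z}=\sK(t)$ for $|z|\ge R_0$, and that $\pi(t):=t^{-1}\int_0^t|\sK(s)-\sK|^2ds\to0$ for some constant $\sK$. Let $Y$ be the symmetric $\alpha$-stable process with L\'evy measure $\sK|z|^{-d-\alpha}dz$ and semigroup $\bar P_t$. Set $X^{(k)}_t:=k^{-1}(X_{k^\alpha t}-b_k(k^\alpha t))$.
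\begin{itemize}
\item[(1)] For a.e.\ $\w$, the process $X^{(k)}$ under $P^\w_{0,0}$ converges in law to $Y$ in the Skorokhod topology. Here $b_k(t)$ may be replaced by $0$ if $\alpha<1$, and by $E_0X_t$ if $\alpha>1$. If $\alpha>1$ and $\w_0$ is stationary in time, it may be replaced by $vt$ for a deterministic $v\in\R^d$.
\item[(2)] For $T,m,\e>0$ there are a constant $C$ and an a.s.\ finite $k_0(\w)$ such that, for all $k\ge k_0(\w)$ and all Schwartz functions $\varphi$,
\[
\sup_{t\le T}\max_{|x|\le k^m}\big|E^\w_{0,x}\varphi(X^{(k)}_t)-\bar P_t\varphi(x/k)\big|\le C\|\varphi\|_*\Big(\sqrt{\pi(k^\alpha T)}+k^{-\beta+\e}\Big).
\]
\end{itemize}
\end{theorem}

Under (E1) the coefficients at one site may be dependent in any way, and the effective rates are in general not their expectations. Let $\bar X$ be the walk started at $0$ that jumps by $z$ at the deterministic rate $\bar w_t(z)J(z)$.

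\begin{theorem}\label{T2}
Suppose that {\bf Assumption (A)} holds.
\begin{itemize}
\item[(1)] For $T,m,\e>0$ there are a constant $C$ and an a.s.\ finite $k_0(\w)$ such that, for all $k\ge k_0(\w)$ and all Schwartz functions $\varphi$,
\[
\sup_{t\le k^\alpha T}\max_{|x|\le k^m}\big|E^\w_{0,x}\varphi(X_t/k)-E\varphi((x+\bar X_t)/k)\big|\le C\|\varphi\|_*k^{-\beta+\e}.
\]
\item[(2)] Let $c_k$ be deterministic and absolutely continuous, with $c_k(0)=0$. If $k^{-1}(\bar X_{k^\alpha t}-c_k(t))$ converges in the Skorokhod topology to a L\'evy process, then for a.e.\ $\w$ the process $k^{-1}(X_{k^\alpha t}-c_k(t))$ under $P^\w_{0,0}$ converges to the same limit.
\end{itemize}
\end{theorem}

Both theorems rest on the following estimate. It shows that the accumulated drift fluctuates on the scale $t^{1/2}$ at most, far below the scale $t^{1/\alpha}$ of the long jumps.

\begin{theorem}\label{T3}
Suppose that {\bf Assumption (A)} holds. Let $g:\R_+\times[0,\Lambda]^{\Z^d}\to[-1,1]$ be measurable, and let $A_t:=\int_0^tg(u,\w_{X_u}(u))\,du$. For all $p\ge2$ and $\e>0$ there is a constant $C$, independent of $g$, such that
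\begin{equation}\label{e1.2}
\Big\|\sup_{s\le t}|A_s-E_0A_s|\Big\|_{L^p(P_0)}\le Ct^{1/2+\e},\qquad t\ge1 .
\end{equation}
If $\w_0$ is stationary in time and $g$ does not depend on $u$, then $|E_0A_t-\bar gt|\le Ct^{1/2+\e}$ for some constant $\bar g$ and all $t\ge1$.
\end{theorem}

\begin{remark}\label{R1}
\begin{itemize}
\item[(1)] For $\alpha\in[1,2)$ the exponent $\beta$ equals the best exponent obtained in \cite{CCKW4} for symmetric coefficients, and the estimate here is pointwise rather than in $L^2$. We do not claim that $\beta$ is optimal.
\item[(2)] The restriction on the dimension cannot be dropped from Theorem \ref{T3}. For $d<\alpha$ there are environments with $\sup_T\rho(T)<1$ for which \eqref{e1.2} fails; see the Appendix.
\item[(3)] In \cite{CCKW4} the sites need not be identically distributed, and no condition like (iii)(a) is needed. On the other hand, we do not use the Kolmogorov continuity condition imposed there. Exactly frozen environments have $\rho(T)=1$, so this paper treats them only when $d>2\alpha$.
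\end{itemize}
\end{remark}

\begin{example}\label{Ex}
Let $\{Z_n\}$ be fractional Gaussian noise with Hurst index $1-\delta/2$, where $\delta\in(0,1)$. Its covariance decays like $n^{-\delta}$. Let $\Phi$ be a bounded, non-negative, measurable function that is not a.e.\ zero, for instance $\Phi=\I_{(0,\infty)}$. In (1) and (2) we attach an independent copy of the stated process to each \emph{ordered} pair $(x,y)$. Then $\pi\equiv0$ and $b_k=0$.
\begin{itemize}
\item[(1)] Take $w_{t,x,y}=\Phi(Z_{\lfloor t\rfloor})$. Then $\sup_T\rho(T)<1$, however small $\delta$ is. Theorem \ref{T1} applies whenever $d>\alpha$.
\item[(2)] Take $w_{t,x,y}=\Phi(\zeta+\eta Z_{\lfloor t\rfloor})$, where $\zeta$ is an independent standard normal variable and $\eta>0$ is arbitrarily small. This perturbs the frozen environment $\Phi(\zeta)$, and in general its correlations do not decay to zero. Still $1-\rho(T)\ge c_0T^{-\delta}$. Theorem \ref{T1} applies whenever $d>\alpha$ and $\delta<(d/\alpha-1)/2$.
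\item[(3)] If $d>2\alpha$, Theorem \ref{T1} applies to i.i.d.\ bounded non-negative right continuous processes on the ordered pairs, provided that $\inf_t\sK(t)>0$ and $\pi(t)\to0$.
\end{itemize}
The bounds on $\rho$ are checked in the Appendix.
\end{example}

For symmetric stable-like conductances, the quenched invariance principle is due to Chen, Kumagai and Wang \cite{CKW}. Rates were obtained in \cite{CCKW3,CCKW4}, and for the critical index $\alpha=2$ in \cite{BD,CGW}. For non-symmetric stable-like operators with $\alpha\ge1$, the results known to us use additional structure. The medium is periodic in \cite{CCKW2}, balanced in \cite{CCKW1}, and has a divergence-free drift in \cite{CY}. L\'evy flights in a general frozen force field were studied non-rigorously by Fogedby \cite{Fo}.

For non-reversible walks with bounded jumps and no such structure, invariance principles are known under weak disorder \cite{BK1,BK2}, in the presence of cut times \cite{BSZ}, or when the environment mixes quickly in time \cite{BZ,DKL,RV}, among other cases. In Example \ref{Ex}(1)--(2) the disorder is not weak and the time correlations need not be integrable. Moreover, for $\alpha<d\le2\alpha$ the past and the future of a stable walk intersect on all scales, so there are no cut times to exploit.

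\begin{remark}
We describe the proof and its sources.
\begin{itemize}
\item[(1)] During a time $T$ the walk makes many jumps of length $r\approx T^{1/\alpha}$. A splitting in the style of \cite{Nu,CZ} makes one of them independent of the environment. Seen from this jump, the past and the future of the walk are two algorithms, and each reads any given site with probability about $T/r^d$. This is small when $d>\alpha$.
\item[(2)] By the revealment inequality of Schramm and Steif \cite{SS}, the outputs of such algorithms have little weight on the low levels of the Hoeffding decomposition. They are noise sensitive in the sense of \cite{BKS}. Condition (iii)(a) supplies the noise, since it damps level $n$ by the factor $\rho^n$, as in \cite{Wi}. Hence the past and the future of the \emph{walk} are nearly uncorrelated, although those of the environment are not (Lemma \ref{L3}). We have not seen this use of revealment in homogenization. Under (iii)(b) we use instead a non-intersection argument in the spirit of \cite{BSZ}.
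\item[(3)] The decorrelation holds only within a time horizon comparable to the block length on a logarithmic scale. Within one horizon we run an induction of the kind used for $\rho$-mixing sequences \cite{Ib}. Changing the horizon costs a factor $T^{C/p}$ in $L^p$, which is harmless for large $p$. No initial scale with small disorder is needed.
\end{itemize}
\end{remark}

Section \ref{s2} proves the decorrelation across one long jump. Section \ref{s3} derives Theorem \ref{T3}, and Section \ref{s4} proves Theorems \ref{T1} and \ref{T2}.

\section{Explorations of the environment}\label{s2}

Constants may depend on $d$, $\alpha$, $\ell$, the constants in {\bf Assumption (A)}, and the exponents $p$ and $\e$. We write $(\theta_x\w)_y=\w_{x+y}$.

\subsection{Construction of the walk}
Let $\Pi$ be a Poisson process on $\R_+\times(\Z^d\setminus\{0\})\times[0,1]$ with intensity $\Lambda J(z)\,dt\,du$, independent of $\w$. Its total rate is $\Lambda_0:=\Lambda\sum_zJ(z)$. At a point $(t,z,u)$ of $\Pi$, a walker at $x$ moves to $x+z$ if $\Lambda u\le w_{t,x,x+z}$. We then say that the point is accepted. This realizes $P^\w_{s,x}$ for all $s$ and $x$.

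The \emph{record} of the walk on a time interval $I$ consists of $\Pi|_I$ and $\{\w_{X_{u-}}(u):u\in I\}$. Its annealed law does not depend on the starting site. Intervals are closed on the left and open on the right.

\begin{lemma}\label{L1}
There are constants $C$ and $m_0$ such that for all $T\ge1$ and $0\le a\le s\le a+T$,
\[
\sum_{y\in\Z^d}\sup_\w P^\w_{a,0}(X_s=y)\le CT^{m_0}.
\]
Consequently $\Ee E^\w_{a,0}[F(\theta_{X_s}\w)]\le CT^{m_0}\Ee F$ for every measurable $F\ge0$.
\end{lemma}

\begin{proof}
Put $\alpha_0=(\alpha\wedge1)/2$, $R=T^{1/\alpha_0}$ and $\psi(x)=(1+|x|/R)^{-d-\alpha}$. If $|z|\le(R+|x|)/2$, then $\psi(x+z)-\psi(x)\le C(|z|/R)^{\alpha_0}\psi(x)$. The other $z$ contribute at most $C(R+|x|)^{-d-\alpha}R^d=CR^{-\alpha}\psi(x)$ to $\sum_zJ(z)\psi(x+z)$. Hence $\LL^\w_t\psi(\cdot-y)\le CT^{-1}\psi(\cdot-y)$ for every $y$. It follows that $P^\w_{a,0}(X_s=y)\le E^\w_{a,0}\psi(X_s-y)\le e^C\psi(y)$. Summing over $y$ gives the claim with $m_0=d/\alpha_0$.
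\end{proof}

\subsection{A revealment inequality}
Let $\Xi$ be a random element independent of $\w$, and write $E_\Xi$ for integration over $\Xi$ alone. An \emph{exploration} of a time interval $W$ is a finite set $\sR=\sR(\w,\Xi)\subset\Z^d$ with the following property. For every finite $D$, the event $\{\sR=D\}$ is determined by $\Xi$ and $\{\w_x(t):x\in D,\ t\in W\}$. The $\sigma$-field of the exploration is generated by $\Xi$, $\sR$ and $\{\w_x(t):x\in\sR,\ t\in W\}$. Its translate by $x$ is $\sR^x:=x+\sR(\theta_x\w,\Xi)$. For example, the range of a walk run during $W$ is an exploration of mean size at most $1+\Lambda_0|W|$.

Every $f\in L^2(\Pp)$ has an orthogonal Hoeffding decomposition $f=\sum_Sf_S$ over finite sets $S\subset\Z^d$. Here $f_S$ depends only on $\{\w_x:x\in S\}$ and has mean zero in each of these variables. Put $f^{(n)}=\sum_{|S|=n}f_S$. The next lemma adapts \cite[Theorem 1.8]{SS} to sums over starting sites, and follows its proof.

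\begin{lemma}\label{L2}
Let $\sR$ be an exploration with $E|\sR|\le M$. For $x$ in a finite subset of $\Z^d$, let $K^x$ be bounded and measurable for the $\sigma$-field of $\sR^x$. Then $f:=\sum_xE_\Xi K^x$ satisfies
\[
\|f^{(n)}\|_2^2\le nM\sum_xE[(K^x)^2],\qquad n\ge1 .
\]
\end{lemma}

\begin{proof}
Let $h=\sum_{S\in\mathcal S}f_S$, where $\mathcal S$ is a finite family of sets of size $n$. Fix a finite set $D$ and condition on $\w_D=(\w_x)_{x\in D}$. The terms with $S\cap D\ne\emptyset$ become functions of fewer than $n$ variables. So they are orthogonal to the terms with $S\cap D=\emptyset$, and
\[
\Ee[h^2\mid\w_D]\ge\Ee[h\mid\w_D]^2+\sum_{S\in\mathcal S:\,S\cap D=\emptyset}\|f_S\|_2^2 .
\]
Put $h^x=\sum_D\I_{\{\sR^x=D\}}\Ee[h\mid\w_D]$. Multiply the last inequality by $\I_{\{\sR^x=D\}}$, sum over $D$ and take expectations. This gives
\[
E[(h^x)^2]\le\sum_{S\in\mathcal S}\|f_S\|_2^2\,P(S\cap\sR^x\ne\emptyset).
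\]
By translation invariance, $\sum_xP(y\in\sR^x)\le M$ for each $y$. Hence $\sum_xE[(h^x)^2]\le nM\|h\|_2^2$. Since $E[K^xh]=E[K^xh^x]$,
\[
\|h\|_2^2=\Ee[fh]=\sum_xE[K^xh^x]\le\Big(\sum_xE[(K^x)^2]\Big)^{1/2}(nM)^{1/2}\|h\|_2 .
\]
Now let $\mathcal S$ increase to the family of all sets of size $n$.
\end{proof}

\subsection{Decorrelation across a long jump}
For an integer $r\ge1$, let $V$ be the uniform distribution on $\{r,\dots,2r-1\}^d$, and let $U:=V*V$. Then $U\le r^{-d}$, $\sum_zV(z)^2=r^{-d}$, and $2r\le|z|\le4\sqrt d\,r$ on the support of $U$.

\begin{lemma}\label{L3}
Let $0\le a\le s$ and $s+\ell\le b\le a+T$. Let $\sR$ be an exploration of $[a,s)$ with $\sigma$-field $\sH$, and let $Y$ be an $\sH$-measurable site. Suppose that $M\ge E|\sR|\vee(1+\Lambda_0T)$.

Let $H$ be a bounded function of the record on $[s+\ell,b)$. Let $H^x$ be its value for the walk started from $x$ at time $s+\ell$, driven by Poisson points independent of $(\w,\Xi)$. Let $Z$ have law $U$ and be independent of all of these. Put
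\[
\Delta:=E[H^{Y+Z}\mid\sH]-E_{s+\ell}H .
\]
\begin{itemize}
\item[(1)] If $\rho(T)<1$, then for every $p\ge2$,
\[
\|\Delta\|_p\le C\Big(\frac{M}{r^d(1-\rho(T))^2}\Big)^{2/p}\|H\|_{L^p(P_{s+\ell})}.
\]
\item[(2)] In all cases, $|\Delta|\le(|\sR|Mr^{-d})^{1/2}\big(E[(H^{Y+Z})^2\mid\sH]^{1/2}+\|H\|_{L^2(P_{s+\ell})}\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $F$ be bounded and $\sH$-measurable. Put $F^x=F(\theta_x\w,\Xi)$ and $Y^x=x+Y(\theta_x\w,\Xi)$. Write $Z$ as a sum of two independent $V$-distributed steps, and let $y$ be the position after the first. Translating the environment by $-y$ and summing over $y$, we obtain
\[
E[FH^{Y+Z}]=\Ee[\phi\psi],\qquad \phi:=\sum_{x}E_\Xi\big[F^xV(-Y^x)\big],\quad\psi:=\sum_zV(z)E_\Pi H^z .
\]
The sum defining $\phi$ converges in $L^1$, and $\psi$ is bounded. Also $\Ee\phi=EF$ and $\Ee\psi=E_{s+\ell}H$. Therefore $E[F\Delta]=\operatorname{Cov}(\phi,\psi)$.

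Let $\tilde\phi$ be any finite partial sum of $\phi$. By translation invariance,
\[
\sum_xE\big[(F^x)^2V(-Y^x)^2\big]=\sum_yE\big[F^2V(y-Y)^2\big]=r^{-d}EF^2 .
\]
We apply Lemma \ref{L2} to $\tilde\phi$, and also to $\psi$ with the range of the future walk as exploration. This gives
\begin{equation}\label{e2.1}
\|\tilde\phi^{(n)}\|_2^2\le nMr^{-d}EF^2,\qquad\|\psi^{(n)}\|_2^2\le nMr^{-d}E_{s+\ell}H^2 .
\end{equation}

The function $\tilde\phi$ depends only on the environment during $[a,s)$, and $\psi$ only on the environment during $[s+\ell,b)$. At a single site, conditional expectation maps centered functions of the second interval to centered functions of the first, with norm at most $\rho=\rho(T)$. On components indexed by $S$ it acts as the $|S|$-fold tensor power of this map. Components with different index sets are orthogonal. So \eqref{e2.1} yields
\[
|\operatorname{Cov}(\tilde\phi,\psi)|\le\sum_{n\ge1}\rho^n\|\tilde\phi^{(n)}\|_2\|\psi^{(n)}\|_2\le\frac{M}{r^d(1-\rho)^2}\|F\|_2\|H\|_{L^2(P_{s+\ell})}.
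\]
Letting $\tilde\phi\to\phi$ and taking the supremum over $F$ proves the claim for $p=2$. In particular, the linear map $H\mapsto\Delta$ is well defined on $P_{s+\ell}$-equivalence classes. Its norm from $L^\infty$ to $L^\infty$ is at most $2$. The Riesz--Thorin theorem gives the claim for all $p\ge2$.

(2) Let $\tilde\w$ be obtained from $\w$ by resampling $\w_x$ independently for all $x\in\sR$. Then $\tilde\w$ has law $\Pp$ and is independent of $\sH$. Let $\tilde H$ be the value of $H^{Y+Z}$ computed in $\tilde\w$. It is independent of $\sH$ and has the law of $H$ under $P_{s+\ell}$. Moreover, $\tilde H=H^{Y+Z}$ unless the walk in $\tilde\w$ visits $\sR$. Since $U\le r^{-d}$, translation invariance shows that, given $\sH$, this walk visits any given site with probability at most $r^{-d}(1+\Lambda_0T)$. A union bound and the Cauchy--Schwarz inequality finish the proof.
\end{proof}

\section{Moment estimates for additive functionals}\label{s3}

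Fix $\kappa\in(0,1/5)$ such that $(1-5\kappa)d/\alpha>1+2\gamma$ in case (iii)(a), and $(1-5\kappa)d/\alpha>2$ in case (iii)(b). For large $T$ put
\[
r=\lceil T^{(1-3\kappa)/\alpha}\rceil,\qquad L=T^{\kappa/\alpha},\qquad q=c_1(Lr)^{-\alpha},\qquad n_0=\lfloor T^{1-\kappa}/\ell\rfloor ,
\]
where $c_1>0$ is chosen in Lemma \ref{L4}. Then $R_0\le L\le r/2$ and $n_0q\ge cT^\kappa$. A quantity is called \emph{negligible} if it is $O(T^{-j})$ for every $j$, uniformly in the remaining variables.

For $g$ as in Theorem \ref{T3}, write $A_I=\int_Ig(u,\w_{X_u}(u))\,du$. This is a function of the record on $I$. Under $P_a$, let $\sF_s$ be generated by the record on $[a,s)$, and write $\|\cdot\|_{p,a}$ for the norm of $L^p(P_a)$.

\subsection{Long jumps that do not see the environment}
Consider a time slot $[u,u+\ell)$ and a walker at $x$ at time $u$. Let $\mathcal C(z)$ be the following event: the slot contains exactly two points of $\Pi$, both are accepted, the first jump has length in $[L,2L)$, and the two jumps add up to $z$. Its quenched probability is
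\[
\varpi_u(x,z)=e^{-\Lambda_0\ell}\iint_{u\le t_1<t_2<u+\ell}\ \sum_{L\le|v|<2L}J(v)J(z-v)\,w_{t_1,x,x+v}\,w_{t_2,x+v,x+z}\,dt_1dt_2
\]
for $z$ in the support of $U$. Call $x$ \emph{good} for the slot if $\varpi_u(x,z)\ge qU(z)$ for all such $z$. This depends only on the environment during the slot, at sites within distance $2L$ of $x$.

\begin{lemma}\label{L4}
If $c_1$ is small enough, then $\Pp(x\text{ is not good for }[u,u+\ell))$ is negligible.
\end{lemma}

\begin{proof}
Fix $z$ in the support of $U$. For $L\le|v|<2L$ we have $|z-v|\ge R_0$ and $J(v)J(z-v)\ge c(Lr)^{-d-\alpha}$. Under (E1) the claim follows at once.

Under (E2), fix $t_1$ and $t_2$. The products $w_{t_1,x,x+v}w_{t_2,x+v,x+z}$ are independent in $v$, bounded, and have means at least $\Lambda^{-2}$. By Hoeffding's inequality, their sum is at least $cL^d$ outside an event of probability $e^{-cL^d}$. By Fubini's theorem and Markov's inequality, this lower bound holds for at least half of the pairs $(t_1,t_2)$, outside an event of probability $2e^{-cL^d}$. In that case $\varpi_u(x,z)\ge cL^{-\alpha}r^{-d-\alpha}$. Since $U\le r^{-d}$, a union bound over $z$ concludes the proof.
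\end{proof}

Fix $a\le s$ with $s+T^{1-\kappa}\le a+T$, and consider the slots $[s_j,s_j+\ell)$, where $s_j=s+(j-1)\ell$ and $1\le j\le n_0$. We define a walk $\hat X$ that agrees with $X$ on $[a,s]$. In each slot up to the first \emph{reset}, it proceeds from its position $x$ at the start of the slot as follows.
\begin{itemize}
\item If $x$ is good, $\hat X$ follows the rule of $X$. If $\mathcal C(z)$ occurs with $U(z)>0$, we declare a reset with probability $qU(z)/\varpi_{s_j}(x,z)$, using an auxiliary uniform variable.
\item If $x$ is not good, then with probability $q$ we declare a reset and move $\hat X$ by an independent $U$-distributed vector. Otherwise $\hat X$ stays at $x$ throughout the slot.
\end{itemize}
After the first reset, or after the last slot, $\hat X$ follows the rule of $X$. Let $\tau$ be the index of the first reset, with $\tau=\infty$ if there is none. The construction has three properties.

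First, $\hat X=X$ unless $X_{s_j}$ fails to be good for slot $j$ for some $j\le n_0$. By Lemmas \ref{L1} and \ref{L4}, this has negligible probability.

Second, given $\w$ and the past, and on $\{\tau\ge j\}$, slot $j$ is a reset with displacement $z$ with probability exactly $qU(z)$. In particular $P(\tau\ge j\mid\sF_s)=(1-q)^{j-1}$, and $P(\tau>n_0)$ is negligible.

Third, let $\sR_j$ be the set of sites within distance $2L$ of the range of $\hat X$ up to time $s_j$. It is an exploration of $[a,s_j)$, with $\Xi$ consisting of the Poisson points and auxiliary variables used before $s_j$. Its $\sigma$-field $\sH_j$ contains $\sF_s$ and determines $\hat X_{s_j}$ and $\{\tau\ge j\}$. With $M:=CL^dT$ for a large constant $C$, we have $E|\sR_j|\le M$, and $P(|\sR_j|>M)$ is negligible.

\subsection{Decorrelation within a horizon}

\begin{proposition}\label{P1}
For each $p\ge2$ there is $c>0$ such that the following holds for all large $T$. Let $0\le a\le s$, let $I\subset[s+T^{1-\kappa},a+T)$ be an interval, and let $|\lambda|\le T$. Then
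\[
\big\|E_a[A_I\mid\sF_s]-\nu\big\|_{p,a}\le T^{-c}\,\Sigma+T^{-1},\qquad\Sigma:=\sup_{a\le a'\le\inf I}\|A_I-\lambda\|_{p,a'},
\]
where the number $\nu$ does not depend on $a$ or $\lambda$.
\end{proposition}

\begin{proof}
Take $\nu=\sum_{j\le n_0}q(1-q)^{j-1}E_{s_j+\ell}A_I$. Put $H=A_I-\lambda$, so that $|H|\le2T$, and let $\hat H$ be its value for $\hat X$. Let $H_j$ be its value for the walk started at time $s_j+\ell$ from $\hat X_{s_j}+Z$, where $Z$ is independent with law $U$. By the second property above,
\begin{equation}\label{e3.1}
E\big[\hat H^i\I_{\{\tau=j\}}\mid\sH_j\big]=q\I_{\{\tau\ge j\}}E[H_j^i\mid\sH_j],\qquad i=1,2.
\end{equation}
Put $\Delta_j=E[H_j\mid\sH_j]-E_{s_j+\ell}H$. Up to a term that is negligible in $L^p$, the difference $E_a[A_I\mid\sF_s]-\nu$ equals
\[
W:=\sum_{j\le n_0}q\,E\big[\I_{\{\tau\ge j\}}\Delta_j\mid\sF_s\big].
\]

In case (iii)(a), our choices give
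\[
Mr^{-d}(1-\rho(T))^{-2}\le CT^{1+2\gamma-(1-4\kappa)d/\alpha},
\]
and the exponent is negative. So Lemma \ref{L3}(1) gives $\|\Delta_j\|_p\le CT^{-c'}\Sigma$ for some $c'>0$. By the conditional Cauchy--Schwarz and Jensen inequalities,
\[
\|W\|_p\le\sum_jq(1-q)^{(j-1)/2}\|\Delta_j\|_p\le 2CT^{-c'}\Sigma .
\]

In case (iii)(b), we use Lemma \ref{L3}(2) on $\{|\sR_j|\le M\}$ and the bound $|\Delta_j|\le4T$ elsewhere. We then apply the Cauchy--Schwarz inequality, \eqref{e3.1} with $i=2$, and $\sum_jqP(\tau\ge j\mid\sF_s)\le1$. Up to a term negligible in $L^p$, this gives
\[
|W|\le Mr^{-d/2}\big(E[\hat H^2\mid\sF_s]^{1/2}+\Sigma\big).
\]
Here $M^2r^{-d}\le CT^{2-(1-5\kappa)d/\alpha}$, and the exponent is again negative. Finally, $\|\hat H\|_p$ exceeds $\|H\|_{p,a}\le\Sigma$ by at most a negligible amount.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
Fix $p\ge2$ and $\eta>0$. Define
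\[
\sigma(t,T):=\sup\big\|A_I-E_{a'}A_I\big\|_{p,a},
\]
where the supremum is over all $g$, all intervals $I$ of length at most $t$, and all starting times $a,a'\ge0$ in $[\sup I-T,\inf I]$. Clearly $\sigma(t,T)\le2T$.

{\bf Step 1: a fixed horizon.} Let $t\ge T^{1-\kappa}$ and let $N\ge2$ be an integer. Take $I,a,a'$ admissible for $\sigma(Nt,T)$. Cut $I$ into at most $N$ consecutive intervals $I_1,I_2,\dots$, all of length $t$ except that the last may be shorter. Put $Y_i=A_{I_i}-E_{a'}A_{I_i}$, so that $\|Y_i\|_{p,a}\le\sigma(t,T)$.

For $i\ge2$, apply Proposition \ref{P1} to $I_i$, with $s=\inf I_{i-1}$ and $\lambda=E_{a'}A_{I_i}$. We apply it once for the starting time $a$ and once for $a'$. The number $\nu$ is the same, and $\Sigma\le\sigma(t,T)$ in both cases. Hence
\[
\big\|E_a[Y_i\mid\sF_{\inf I_{i-1}}]\big\|_{p,a}\le2T^{-c}\sigma(t,T)+2T^{-1}.
\]
The variables $Y_i-E_a[Y_i\mid\sF_{\inf I_{i-1}}]$ are martingale differences along the even indices, and also along the odd indices $i\ge3$. Burkholder's inequality gives
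\[
\sigma(Nt,T)\le\big(C_p\sqrt N+2NT^{-c}\big)\sigma(t,T)+2NT^{-1},
\]
where $C_p$ depends only on $p$. Fix $N$ with $C_p\sqrt N+1\le N^{1/2+\eta}$. For large $T$ we then have $\sigma(Nt,T)\le N^{1/2+\eta}\sigma(t,T)+1$. Iterating this $\lceil\kappa\log_NT\rceil$ times from $t=T^{1-\kappa}$, we get
\begin{equation}\label{e3.2}
\sigma(T,T)\le CT^{\kappa(1/2+\eta)}\big(\sigma(T^{1-\kappa},T)+1\big).
\end{equation}

{\bf Step 2: a change of horizon.} Let $I,a,a'$ be admissible for $\sigma(t,T)$, and put $s=\inf I$. By the quenched Markov property at time $s$ and Lemma \ref{L1},
\[
\|A_I-E_sA_I\|_{p,a}\le CT^{m_0/p}\|A_I-E_sA_I\|_{p,s}\le CT^{m_0/p}\sigma(t,t).
\]
The same estimate for $a'$ bounds $|E_{a'}A_I-E_sA_I|$. Therefore
\begin{equation}\label{e3.3}
\sigma(t,T)\le CT^{m_0/p}\sigma(t,t).
\end{equation}

{\bf Step 3: conclusion.} Let $\vartheta=\frac12+2\eta+m_0/(\kappa p)$ and $S(T)=\sigma(T,T)+1$. By \eqref{e3.2} and \eqref{e3.3}, for all $T$ larger than some $T_1$,
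\[
S(T)\le CT^{\kappa\vartheta-\kappa\eta}S(T^{1-\kappa})\le T^{\kappa\vartheta}S(T^{1-\kappa}).
\]
Thus $T^{-\vartheta}S(T)$ is bounded on $[1,\infty)$ by its supremum over $[1,T_1]$. It follows that
\[
\Big\|\sup_{s\le t}|A_s-E_0A_s|\Big\|_{p,0}\le2+\Big(\sum_{1\le n\le t}\|A_n-E_0A_n\|_{p,0}^p\Big)^{1/p}\le Ct^{\vartheta+1/p}.
\]
Neither $\kappa$ nor $m_0$ depends on $p$. Taking $p$ large and $\eta$ small proves \eqref{e1.2} for large $p$, and hence for all $p$.

In the stationary case put $\mu(t)=E_0A_t$, and arrange that $\vartheta<1$ and $\vartheta\le1/2+\e$. With $I=[t,t+t')$ and $t+t'\ge1$,
\[
|\mu(t+t')-\mu(t)-\mu(t')|=|E_0A_I-E_tA_I|\le C(t+t')^\vartheta .
\]
Induction on $n$, splitting $n$ into two nearly equal parts, gives $|\mu(nt)-n\mu(t)|\le C'(n-n^\vartheta)t^\vartheta$ for $t\ge1$. Since $\mu$ is Lipschitz, all limit points of $\mu(u)/u$ as $u\to\infty$ lie within $C't^{\vartheta-1}$ of $\mu(t)/t$. So $\bar g=\lim_{u\to\infty}\mu(u)/u$ exists, and $|\mu(t)-\bar gt|\le C't^\vartheta$. \qed

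\section{Quantitative homogenization and the invariance principle}\label{s4}

For a bounded function $f:\R^d\to\mathbb C$, define
\[
G^f_k(u,x):=\sum_{z\ne0}w_{u,x,x+z}J(z)f(z/k),\qquad\bar G^f_k(u):=\sum_{z\ne0}\bar w_u(z)J(z)f(z/k),
\]
and
\[
D^f_k(t):=\int_0^t\big(G^f_k(u,X_u)-\bar G^f_k(u)\big)\,du .
\]
By the definition of $\bar w$, we have $\bar G^f_k(u)=E_0G^f_k(u,X_u)$. Suppose that $|f(y)|\le K(|y|\wedge1)$. Then $|G^f_k|\le CKk^{-(\alpha\wedge1)}\log k$ for $k\ge2$. Since $(\alpha\wedge1)-\alpha/2=\beta$, Theorem \ref{T3} gives
\begin{equation}\label{e4.1}
\Big\|\sup_{t\le k^\alpha T}|D^f_k(t)|\Big\|_{L^p(P_0)}\le CKk^{-\beta+\e}
\end{equation}
for all $p$ and $\e$. From now on $T$ is fixed, and constants may depend on it.

We will use the following criterion. Fix an odd, continuous, compactly supported truncation function $h$, with $h(y)=y$ near $0$. Let $(B^k,\tilde C^k,\nu^k)$ be the first, modified second and third characteristics of semimartingales started at $0$. Let $(B,\tilde C,\nu)$ be those of a L\'evy process. Suppose that, in probability and for each $t$,
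\begin{equation}\label{e4.2}
\sup_{s\le t}|B^k_s-B_s|\to0,\qquad\tilde C^k_t\to\tilde C_t,\qquad f*\nu^k_t\to f*\nu_t\quad(f\in\mathcal C_1).
\end{equation}
Here $\mathcal C_1$ is a fixed countable class of bounded continuous functions that vanish near $0$. Then the semimartingales converge in law to the L\'evy process \cite[Theorem VIII.2.17]{JS}. For processes with independent increments, \eqref{e4.2} is also necessary \cite[Theorem VII.3.4]{JS}.

\begin{proof}[Proof of Theorem $\ref{T2}$]
(1) For $\zeta\in\R^d$ take $f_\zeta(y)=e^{i\zeta\cdot y}-1$, and abbreviate $D=D^{f_\zeta}_k$ and $\bar G=\bar G^{f_\zeta}_k$. Then $\operatorname{Re}\bar G\le0$ and $Ee^{i\zeta\cdot\bar X_t/k}=\exp\int_0^t\bar G$. Under $P^\w_{0,x}$, the process
\[
\mathcal M_u:=\exp\Big(i\zeta\cdot(X_u-x)/k-D(u)+\int_u^t\bar G(v)\,dv\Big),\qquad0\le u\le t,
\]
is a martingale with $\mathcal M_0=Ee^{i\zeta\cdot\bar X_t/k}$. Stop it when $|D|$ first reaches $1$. The stopped martingale is bounded by $e$. If it is not stopped by time $t$, its final value is within $e|D(t)|$ of $e^{i\zeta\cdot(X_t-x)/k}$. Hence
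\[
\sup_{t\le k^\alpha T}\big|E^\w_{0,x}e^{i\zeta\cdot(X_t-x)/k}-Ee^{i\zeta\cdot\bar X_t/k}\big|\le CE^\w_{0,x}\sup_{t\le k^\alpha T}|D(t)| .
\]
By Fourier inversion, the error in (1) is at most $C\|\varphi\|_*\mathcal D_k(\w)$, where
\[
\mathcal D_k:=\int_{\R^d}(1+|\zeta|)^{-d-3}\max_{|x|\le k^m}E^\w_{0,x}\sup_{t\le k^\alpha T}|D^{f_\zeta}_k(t)|\,d\zeta .
\]
Translation invariance and \eqref{e4.1}, with $K=2+|\zeta|$, give $\|\mathcal D_k\|_p\le Ck^{-\beta+\e/2+md/p}$. For large $p$, the Borel--Cantelli lemma shows that a.s.\ $\mathcal D_k\le k^{-\beta+\e}$ for all large $k$.

(2) Compare the characteristics of the two rescaled processes. Their differences at time $t$ are $D^f_k(k^\alpha t)$, where $f$ is $h_i$, $h_ih_j$ or an element of $\mathcal C_1$. Each such $f$ satisfies $|f(y)|\le K(|y|\wedge1)$ for some $K$. By \eqref{e4.1} and the Borel--Cantelli lemma, for a.e.\ $\w$ all these differences tend to $0$ in $L^1(P^\w_{0,0})$, locally uniformly in $t$. The characteristics of the rescaled $\bar X$ satisfy \eqref{e4.2}. Hence so do those of the rescaled $X$.
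\end{proof}

\begin{proof}[Proof of Theorem $\ref{T1}$]
Let $(a_z)$ be summable. By independence over $|z|\ge R_0$ and Hoeffding's inequality, $\sum_za_z(w_{u,0,z}-\sK(u))$ has $L^p$ norm at most $C_p\|a\|_{\ell^2}$. Lemma \ref{L1}, applied to its $p$-th power with $p$ large, gives
\begin{equation}\label{e4.3}
\Big|\sum_za_z(\bar w_u(z)-\sK(u))\Big|\le Ck^\e\|a\|_{\ell^2},\qquad u\le k^\alpha T .
\end{equation}
Suppose that $|f(y)|\le K(|y|^2\wedge1)$. Then $a_z=J(z)f(z/k)$ satisfies $\|a\|_{\ell^2}\le CK(k^{-2}+k^{-\alpha-d/2})\log k$. Since $2-\alpha>\beta$ and $d/2>\beta$, we obtain, uniformly in $t\le T$,
\begin{equation}\label{e4.4}
\int_0^{k^\alpha t}\bar G^f_k(u)\,du=\int_0^t\sK(k^\alpha u)\,du\ \ k^{-d}\!\!\sum_{y\in k^{-1}\Z^d\setminus\{0\}}\frac{f(y)}{|y|^{d+\alpha}}+O(Kk^{-\beta}).
\end{equation}
Also $|\int_0^t\sK(k^\alpha u)\,du-\sK t|\le T\sqrt{\pi(k^\alpha T)}$ by the Cauchy--Schwarz inequality. Put $\bar X^{(k)}_t=k^{-1}(\bar X_{k^\alpha t}-b_k(k^\alpha t))$.

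(1) The characteristics of $\bar X^{(k)}$ have the form \eqref{e4.4}. For the first one, $f(y)=h(y)-y\I_{\{|y|\le1\}}$. This function is odd, so the sum in \eqref{e4.4} vanishes. For the other two, $f$ is continuous and the sum converges to $\int f(y)|y|^{-d-\alpha}dy$. Thus \eqref{e4.2} holds with limit $Y$, and Theorem \ref{T2}(2) gives $X^{(k)}\to Y$.

We turn to the other centerings. Sums of $zJ(z)$ over symmetric sets vanish, so \eqref{e4.3} applies, and for $t\le k^\alpha T$ it yields
\[
k^{-1}|b_k(t)|\le Ck^{2\e}(k^{\alpha-1}+k^{-d/2})\ \ (\alpha<1),\qquad k^{-1}|E_0X_t-b_k(t)|\le Ck^{\e-d/2}\ \ (\alpha>1).
\]
When $\alpha>1$, $E_0X_t$ is the mean of the additive functional of the bounded drift $\sum_zzw_{u,x,x+z}J(z)$. In the stationary case, Theorem \ref{T3} therefore gives $E_0X_t=vt+O(t^{1/2+\e})=vt+o(t^{1/\alpha})$.

(2) The logarithm of $Ee^{i\zeta\cdot\bar X^{(k)}_t}$ is the left side of \eqref{e4.4} for
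\[
f(y)=e^{i\zeta\cdot y}-1-i\zeta\cdot y\I_{\{|y|\le1\}},\qquad K=C(1+|\zeta|)^2 .
\]
Only the even part $\cos(\zeta\cdot y)-1$ contributes to the sum. The function $(1-\cos\zeta\cdot y)|y|^{-d-\alpha}$ is at most $K|y|^{2-d-\alpha}$, and its gradient is at most $CK(|y|\wedge1)|y|^{-d-\alpha}$. So the Riemann sum differs from the integral by at most $CK(k^{\alpha-2}+k^{-1})\log k\le CKk^{-\beta}$. The exponential is $1$-Lipschitz on the left half plane. Hence
\[
\sup_{t\le T}\big|Ee^{i\zeta\cdot\bar X^{(k)}_t}-Ee^{i\zeta\cdot Y_t}\big|\le C(1+|\zeta|)^2\Big(\sqrt{\pi(k^\alpha T)}+k^{-\beta}\Big).
\]
Integrate this against $|\hat\varphi|$. Then apply Theorem \ref{T2}(1) to the translates $\varphi(\cdot-b_k(k^\alpha t)/k)$, which have the same norm $\|\cdot\|_*$ as $\varphi$.
\end{proof}

\section{Appendix}

\subsection{Verification of Example \ref{Ex}}
Take $\ell=1$. The two time windows in the definition of $\rho(T)$ then involve disjoint sets of indices $\lfloor t\rfloor$, one to the left of the other. The maximal correlation of independent pairs is the supremum of the individual ones \cite{Wi}, so it suffices to consider one ordered pair. Applying $\Phi$ cannot increase the maximal correlation. For Gaussian families, it equals the supremum of the correlations of linear combinations \cite{KR}.

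The spectral density of $Z$ is comparable to $|\lambda|^{\delta-1}$ on $[-\pi,\pi]$. By the theorem of Helson and Szeg\H{o} \cite{HS}, the correlations between linear combinations of its past and of its future are bounded by some $\rho_Z<1$. This proves the claim in (1).

For (2), let $(a_j)$ be supported in $[0,n]$, and write $Z(a)=\sum_ja_jZ_j$. Choose $\chi\in C_c^\infty(\R)$ equal to $1$ on $[0,1]$. The Fourier series $\hat\chi_n$ of $j\mapsto\chi(j/n)$ satisfies $|\hat\chi_n(\lambda)|\le Cn(1+n|\lambda|)^{-2}$ on $[-\pi,\pi]$. By Parseval's identity and the Cauchy--Schwarz inequality,
\[
\Big(\sum_ja_j\Big)^2\le C\int_{-\pi}^\pi|\hat a|^2|\lambda|^{\delta-1}d\lambda\int_{-\pi}^\pi|\hat\chi_n|^2|\lambda|^{1-\delta}d\lambda\le Cn^\delta\Var Z(a).
\]
Now let $\xi=\sum_ja_j(\zeta+\eta Z_j)$ and $\xi'=\sum_ja'_j(\zeta+\eta Z_j)$ have unit variance and belong to the past and the future window, respectively. The last display and stationarity give $1\le(CT^\delta+\eta^2)\Var Z(a)$. Hence
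\[
2\big(1-\operatorname{Corr}(\xi,\xi')\big)\ge\eta^2\Var\big(Z(a)-Z(a')\big)\ge\eta^2(1-\rho_Z)\Var Z(a)\ge cT^{-\delta}.
\]

\subsection{Failure of Theorem \ref{T3} for $d<\alpha$}
Let $d=1<\alpha<2$, and choose $\delta<1-1/\alpha$. Put $w_{t,x,y}=1$ for $x\ne y$. Take as labels $w_{t,x,x}=\I_{\{Z^x_{\lfloor t\rfloor}>0\}}$, where the $Z^x$ are independent copies of $Z$, and let $g$ be the label. Then $\sup_T\rho(T)<1$.

The walk is homogeneous and independent of the labels, and $P(X_u=X_{u'})\asymp(1+|u-u'|)^{-1/\alpha}$. The labels at one site have covariance comparable to $(1+|u-u'|)^{-\delta}$. Therefore $\Var A_t\asymp t^{2-\delta-1/\alpha}$. The exponent is larger than $1$, so \eqref{e1.2} fails.

\end{document}
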